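\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Elementary proofs of eigenvalue bounds]{Elementary proofs of Frank's eigenvalue bounds for complex long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Frank's bounds on the location and the accumulation of the eigenvalues of $-\Delta+V$ with complex $V\in L^{\gamma+d/2}(\R^d)$. The bound on the location, including the endpoint $\gamma=1/2$, follows from the Fourier transform of $e^{-|x|}$ and the Cauchy--Schwarz inequality. The bound on the accumulation follows, in a stronger form, by taking a trace in Duhamel's formula.
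\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the Schr\"odinger operator $H=-\Delta+V$ in $L^2(\R^d)$ with a complex potential $V\in L^q(\R^d)$. It is defined, as usual, as the $m$-sectorial operator with form domain $H^1(\R^d)$. Throughout we put
$$
q:=\gamma+\frac d2\,,\qquad I:=\int_{\R^d}|V|^{q}\,dx\,,\qquad \delta(z):=\dist(z,[0,\infty))\,,
$$
and we assume $I>0$. Our aim is to give simpler proofs of the two theorems on long range potentials in Frank's paper \cite{Fr3}.

The first of them, \cite[Thm.~1.1]{Fr3}, says where a single eigenvalue can lie.

\begin{theorem}\label{main1}
Let $d\geq 1$ and $\gamma\geq 1/2$. If $E\in\C$ is an eigenvalue of $H$, then
\begin{equation}\label{eq:main1}
\delta(E)^{\gamma-1/2}\,|E|^{1/2}\leq C_{\gamma,d}\, I \,.
\end{equation}
\end{theorem}

\emph{Remarks.} (1) For $\gamma=1/2$ the first factor is read as $1$, so embedded eigenvalues are included. This case goes back to \cite{AAD,Fr1,FrSi}. B\"ogli and Cuenin \cite{BoCu} showed that \eqref{eq:main1} is sharp for $d\geq2$.\\
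(2) The proof in \cite{Fr3} interpolates between a trivial bound and the uniform resolvent bound of Kenig, Ruiz and Sogge \cite{KRS} (in the form given by Frank and Sabin \cite{FrSa}). The difficulty lies in the latter bound, which rests on Stein's interpolation theorem and on estimates for Bessel functions of complex order. The later treatment in \cite{Cu} uses the same tools, and the one in \cite{BoCu} uses stationary phase. Our proof quotes no resolvent or restriction estimate, and it needs no interpolation theorem, no Bessel functions and no stationary phase.\\
(3) We borrow the following ideas. The reduction to a Birman--Schwinger operator is from \cite{AAD,Fr1}, and the limiting argument for embedded eigenvalues is from \cite{FrSi}. The special role of the power $(d+1)/2$ of the resolvent appears in \cite{KRS}. Splitting a multiplier into an $L^1\to L^\infty$ part and an $L^2\to L^2$ part is in the spirit of Tomas \cite{To}. It was pushed to the endpoint by interpolation in Lorentz spaces in \cite{Gu,BaSe}. Instead, as Cwikel \cite{Cw} did in another problem, we let the splitting depend on the level sets of $V$. What makes this work is the explicit splitting in Lemma \ref{split}.

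\medskip

The second theorem says how many eigenvalues there can be. Let $E_j$ be the eigenvalues of $H$ in $\C\setminus[0,\infty)$, listed with algebraic multiplicity.

\begin{theorem}\label{main2}
Let $d\geq 1$ and $\gamma>1/2$. Then for all $s>0$,
\begin{equation}\label{eq:count}
\#\{j:\ \delta(E_j)\geq s\}\leq C_{\gamma,d}\, s^{-2\gamma} I^2 \,.
\end{equation}
Consequently, for all $\epsilon>0$,
\begin{equation}\label{eq:sum}
\sum_j \delta(E_j)^{2\gamma+\epsilon}\leq C_{\gamma,d,\epsilon}\, I^{(2\gamma+\epsilon)/\gamma} \,,
\end{equation}
and for all $\epsilon,\epsilon',c>0$ and $\mu\geq1$,
\begin{equation}\label{eq:tail}
\sum_{|E_j|^\gamma\geq\mu c I}\frac{\delta(E_j)^{2\gamma+\epsilon}}{|E_j|^{2\gamma+\epsilon-\gamma/q+\epsilon'}}
\leq C_{\gamma,d,\epsilon,\epsilon',c}\ \mu^{-\epsilon'/\gamma}\, I^{1/q-\epsilon'/\gamma} \,.
\end{equation}
\end{theorem}

\emph{Remarks.} (1) This contains \cite[Thm.~1.2]{Fr3}, which consists of \eqref{eq:tail} for $\epsilon'<\gamma/q$ and of \eqref{eq:sum} with the sum restricted to $|E_j|^\gamma\leq cI$, for some $c=c_{\gamma,d}$. We are not aware of an earlier proof of \eqref{eq:count} or of the unrestricted bound \eqref{eq:sum}.\\
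(2) The proof in \cite{Fr3} follows a method from \cite{DeKa,BGK}, which is also the basis of more recent work such as \cite{CuKe}. It combines the trace ideal resolvent bounds of \cite{FrSa}, the identification of algebraic multiplicities with orders of zeroes of a regularized determinant, and the theorem of Borichev, Golinskii and Kupin \cite{BGK} on such zeroes. We need none of these. Our proof is independent of Theorem \ref{main1}, and the only estimates on the Laplacian that it uses are the obvious ones for $e^{t\Delta}$ and $e^{\pm it\Delta}$.\\
(3) As in \cite{FLLS,Ha}, we work in a finite-dimensional invariant subspace. The main point is to give up the $L^2$ inner product on this subspace. The one we use instead is known in control theory as the observability Gramian; see, e.g., \cite{ZDG}.\\
(4) A further result, \cite[Thm.~1.3]{Fr3}, has the exponent $q$ in place of $2\gamma+\epsilon$. Its proof is of a different kind and already short, and we do not claim to improve on it. For completeness we include a condensed version in Appendix \ref{sec:third}.

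\subsection*{Notation}
We write $W=|V|^{1/2}$ and $V=WJW$ with $|J|\leq1$. By Sobolev's inequality, multiplication by $W$ is bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. For $u\in\dom H$ we have $Hu=-\Delta u+Vu$ in $H^{-1}$. The symbol $\|\cdot\|$ stands for the $L^2$ norm and the operator norm, and $\|\cdot\|_p$ for the Schatten norm. The Fourier transform is unitary, and powers are principal branches. Constants $C$ depend only on $\gamma$ and $d$.


\section{Splitting the resolvent and the proof of Theorem \ref{main1}}

In this section $\gamma\geq1/2$. We abbreviate
$$
M(z):=\delta(z)^{1/2-\gamma}\,|z|^{-1/2} \,.
$$
The theorem will follow from the next bound, which for $\gamma=1/2$ is the inequality from \cite{KRS} mentioned above.

\begin{proposition}\label{res}
If $\im z>0$, then $\|W(-\Delta-z)^{-1}W\|\leq C\,(M(z)\,I)^{1/q}$.
\end{proposition}

Let $m:=(d+1)/2$. We shall use that for $\re\kappa>0$,
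\begin{equation}\label{eq:poisson}
(-\Delta+\kappa^2)^{-m}\quad\text{is convolution with}\quad c_d\,\kappa^{-1}e^{-\kappa|x|} \,.
\end{equation}
For $\kappa>0$ this is the formula for the Poisson kernel \cite[Thm.~I.1.14]{StWe}, and it extends to $\re\kappa>0$ by analyticity.

\begin{lemma}\label{split}
Let $\im z>0$ and $h(\xi):=i(|\xi|^2-z)$. For every $\tau>0$ one can write $1/h=a_\tau+b_\tau$ with
\begin{equation}\label{eq:split}
\|a_\tau(-i\nabla)\|_{L^1\to L^\infty}\leq C\,M(z)\,\tau^{q-1} \,,
\qquad
|b_\tau|\leq \frac C\tau\,\min\left\{\frac{|h|}\tau,\frac\tau{|h|}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\re h>0$ and $|h|\geq\delta(z)$. If $\tau\leq\delta(z)$, we can therefore take $a_\tau=0$ and $b_\tau=1/h$. If $\tau>\delta(z)$, we put $w=h/\tau$ and
$$
a_\tau:=\frac1h\,\frac{1+mw}{(1+w)^m}\,,\qquad
b_\tau:=\frac1{\tau w}\left(1-\frac{1+mw}{(1+w)^m}\right).
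$$
The last bracket is $O(|w|^2)$ as $w\to0$, and it is bounded in $\{\re w\geq0\}$ because $m\geq1$. This proves the bound on $b_\tau$.

If $d=1$, then $a_\tau=h^{-1}=h^{-m}$. If $d\geq2$, then
$$
a_\tau=(m-1)\int_0^\tau\frac{t^{m-2}\,dt}{(h+t)^m}+(m-1)\,\frac{\tau^{m-1}}{(h+\tau)^m}\,,
$$
since $(m-1)t^{m-2}(h+t)^{-m}$ is the $t$-derivative of $h^{-1}t^{m-1}(h+t)^{1-m}$. For $t\geq0$ we have $h+t=i(|\xi|^2+\kappa^2)$ with $\kappa=\sqrt{-z-it}$, and $|\kappa|\geq|z|^{1/2}$. By \eqref{eq:poisson}, the multiplier $(h+t)^{-m}$ thus has a convolution kernel bounded by $c_d|z|^{-1/2}$. Hence, in all dimensions, the kernel of $a_\tau(-i\nabla)$ is bounded by $m\,c_d\,\tau^{m-1}|z|^{-1/2}$. It remains to note that
$\tau^{m-1}=\tau^{q-1}\tau^{1/2-\gamma}\leq\tau^{q-1}\delta(z)^{1/2-\gamma}$.
\end{proof}

The term $mw$ is there to make $\tau b_\tau$ small not only for $|h|\gg\tau$, but also for $|h|\ll\tau$. This allows us to sum over all dyadic $\tau$ without a logarithmic loss.

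\begin{proof}[Proof of Proposition \ref{res}]
Let $\|f\|=\|g\|=1$. For $j\in\Z$ let $f_j$ and $g_j$ be equal to $Wf$ and $Wg$ on $\{2^j\leq W<2^{j+1}\}$ and zero elsewhere. Then
\begin{equation}\label{eq:pieces}
\sum_j 2^{j(q-1)}\|f_j\|_{L^1}\leq\int_{\R^d}W^q|f|\,dx\leq I^{1/2} \,,
\qquad
\sum_j 4^{-j}\|f_j\|^2\leq4 \,,
\end{equation}
and $\sum_j f_j=Wf$ in $H^{-1}$. The same holds for $g$. Therefore
$$
|(g,W(-\Delta-z)^{-1}Wf)|\leq\sum_{j,k}|(g_k,(-\Delta-z)^{-1}f_j)| \,.
$$
The resolvent has the symbol $i/h$. In the term with index $(j,k)$ we split it according to Lemma \ref{split} with $\tau=\lambda2^{j+k}$, where $\lambda>0$ is a parameter. By \eqref{eq:pieces}, the parts $a_\tau$ contribute at most
$$
CM(z)\sum_{j,k}(\lambda2^{j+k})^{q-1}\|f_j\|_{L^1}\|g_k\|_{L^1}\leq C\lambda^{q-1}M(z)\,I \,.
$$
By Plancherel's theorem, the parts $b_\tau$ contribute at most
$$
\frac C\lambda\int_{\R^d}\sum_{j,k}
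\min\left\{\frac{|h(\xi)|}{\lambda2^{j+k}},\frac{\lambda2^{j+k}}{|h(\xi)|}\right\}
\frac{|\hat f_j(\xi)|}{2^j}\,\frac{|\hat g_k(\xi)|}{2^k}\,d\xi \,.
$$
For each $\xi$, the sum of the minimum over either one of the indices is at most $4$. By the Cauchy--Schwarz inequality and \eqref{eq:pieces}, the expression is thus at most
$$
\frac{4C}\lambda\Big(\sum_j4^{-j}\|f_j\|^2\Big)^{1/2}\Big(\sum_k4^{-k}\|g_k\|^2\Big)^{1/2}\leq\frac{16\,C}\lambda \,.
$$
The choice $\lambda=(M(z)\,I)^{-1/q}$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
After complex conjugation we may assume $\im E\geq0$. Let $Hu=Eu$ with $u\neq0$. Then $Wu\neq0$, because $-\Delta$ has no eigenvalues. For $\epsilon>0$ the function $u_\epsilon:=-(-\Delta-E-i\epsilon)^{-1}Vu$ satisfies
$$
\hat u_\epsilon(\xi)=\frac{|\xi|^2-E}{|\xi|^2-E-i\epsilon}\,\hat u(\xi) \,.
$$
The fraction has modulus at most $1$ and tends to $1$ almost everywhere as $\epsilon\to0$. So $u_\epsilon\to u$ in $H^1$, and $Wu_\epsilon\to Wu$ in $L^2$. Proposition \ref{res} gives
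$$
M(E+i\epsilon)^{-1}\,\|Wu_\epsilon\|^q\leq C\,I\,\|Wu\|^q \,,
$$
and in the limit $\epsilon\to0$ we obtain \eqref{eq:main1}.
\end{proof}


\section{Duhamel's formula and the proof of Theorem \ref{main2}}

In this section $\gamma>1/2$. We count the eigenvalues in the three half-planes $\{\re z<-\eta\}$ and $\{\pm\im z>\eta\}$.

\begin{proposition}\label{half}
Let $\omega\in\{1,i,-i\}$ and $\eta>0$. Then
$$
\sum_j\big(-\re(\omega E_j)-\eta\big)_+\leq C\,\eta^{1-2\gamma}I^2 \,.
$$
\end{proposition}

For $t>0$ the operator $U(t):=e^{\omega t\Delta}$ is a contraction in $L^2$, and its kernel is bounded by $(4\pi t)^{-d/2}$. The Riesz--Thorin theorem gives the usual dispersive bound
\begin{equation}\label{eq:disp}
\|U(t)\|_{L^{r'}\to L^r}\leq(4\pi t)^{-d/(2q)} \,,\qquad \frac1r=\frac12-\frac1{2q} \,.
\end{equation}
By H\"older's inequality, $W$ maps $L^2$ to $L^{r'}$ and $L^r$ to $L^2$. So $WU(t)W$ is a bounded operator in $L^2$, which depends continuously on $W\in L^{2q}$. We need the following variant of the Kato--Seiler--Simon inequality, whose proof is the standard one (compare \cite[Thm.~4.1]{Si} and \cite{FrSa}).

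\begin{lemma}\label{trace}
For $t>0$ and every finite rank operator $X$ in $L^2(\R^d)$,
$$
|\tr WU(t)WX|\leq\big((4\pi t)^{-d/2}\,I\,\|X\|_2\big)^{1/q}\,\|X\|_1^{1-1/q} \,.
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $W$ is a simple function. Then $F(\zeta):=\tr W^\zeta U(t)W^\zeta X$, with $0^\zeta:=0$, is entire and bounded in the strip $0\leq\re\zeta\leq q$. If $\re\zeta=0$, then $|F(\zeta)|\leq\|X\|_1$. If $\re\zeta=q$, the kernel bound gives $\|W^\zeta U(t)W^\zeta\|_2\leq(4\pi t)^{-d/2}I$, so $|F(\zeta)|\leq(4\pi t)^{-d/2}I\|X\|_2$. Now apply the three lines lemma at $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{half}]
Select finitely many of the $E_j$ with $\re(\omega E_j)<-\eta$, say $E_1,\ldots,E_N$. They are the eigenvalues of the restriction of $H$ to an $N$-dimensional invariant subspace $\mathcal N\subset\dom H$, spanned by generalized eigenfunctions. Define
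$$
A:=-(\omega H+\eta)|_{\mathcal N}
\qquad\text{and}\qquad
B:\mathcal N\to L^2(\R^d),\ \ u\mapsto Wu \,.
$$
The eigenvalues of $A$ have positive real parts, so $e^{-tA}$ decays exponentially. We have to bound
$$
S:=2\re\tr A=2\sum_{j=1}^N\big(-\re(\omega E_j)-\eta\big) \,.
$$

\emph{Step 1.} For $u\in\mathcal N$, the $H^{-1}$-valued function $e^{-\eta t}U(t)e^{-tA}u$ has the derivative $\omega e^{-\eta t}U(t)Ve^{-tA}u$. This gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
u=-\omega\int_0^\infty e^{-\eta t}\,U(t)\,WJB\,e^{-tA}u\,dt \,.
\end{equation}
By \eqref{eq:disp} and $d<2q$, the integral also converges absolutely in $L^r$. We may therefore multiply by $W$ and find
\begin{equation}\label{eq:duhamel2}
B=-\omega\int_0^\infty e^{-\eta t}\,WU(t)W\,JB\,e^{-tA}\,dt \,.
\end{equation}

\emph{Step 2.} We equip $\mathcal N$ with the inner product
$$
\langle u,v\rangle:=\int_0^\infty(Be^{-tA}u,Be^{-tA}v)\,dt \,,
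$$
which is positive definite by \eqref{eq:duhamel}. From now on adjoints and Schatten norms refer to this inner product on $\mathcal N$ and to the usual one on $L^2$. The fundamental theorem of calculus gives $\langle Au,v\rangle+\langle u,Av\rangle=(Bu,Bv)$, which is the Lyapunov equation
$$
A+A^*=B^*B \,.
$$
Hence $e^{-tA}$ is a contraction and $\|B\|_2^2=S$. It follows that the finite rank operators $X(t):=JBe^{-tA}B^*$ in $L^2$ satisfy
\begin{equation}\label{eq:x1}
\|X(t)\|_1\leq\|B\|_2\,\|B^*\|_2=S \,.
\end{equation}
Moreover, if $(e_n)$ is an orthonormal basis of $L^2$, then by the definition of the inner product,
\begin{equation}\label{eq:x2}
\int_0^\infty\|X(t)\|_2^2\,dt\leq\sum_n\int_0^\infty\|Be^{-tA}B^*e_n\|^2\,dt=\sum_n\langle B^*e_n,B^*e_n\rangle=S \,.
\end{equation}

\emph{Step 3.} We multiply \eqref{eq:duhamel2} by $B^*$ from the right and take the trace. Using Lemma \ref{trace} and \eqref{eq:x1}, and then H\"older's inequality and \eqref{eq:x2}, we get
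\begin{align*}
S&\leq\int_0^\infty e^{-\eta t}\,|\tr WU(t)WX(t)|\,dt\\
&\leq I^{\frac1q}\,S^{1-\frac1q}\int_0^\infty e^{-\eta t}\,(4\pi t)^{-\frac d{2q}}\,\|X(t)\|_2^{\frac1q}\,dt\\
&\leq I^{\frac1q}\,S^{1-\frac1{2q}}\left(\int_0^\infty e^{-\frac{2q\eta t}{2q-1}}\,(4\pi t)^{-\frac d{2q-1}}\,dt\right)^{\frac{2q-1}{2q}}.
\end{align*}
Since $2q-1-d=2\gamma-1>0$, the last integral converges and equals a constant times $\eta^{(1-2\gamma)/(2q-1)}$. As $S$ is finite, we conclude that $S\leq C\eta^{1-2\gamma}I^2$. The constant does not depend on the selected eigenvalues, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\delta(E_j)\geq s$, then $|\im E_j|\geq s/2$ or $\re E_j\leq-s/2$. So $E_j$ contributes at least $s/4$ to one of the three sums in Proposition \ref{half} with $\eta=s/4$. This proves \eqref{eq:count}.

By \eqref{eq:count} we can number the eigenvalues so that $\delta(E_j)$ is non-increasing, and then $\delta(E_j)^{2\gamma}\leq CI^2/j$. Raising this to the power $1+\epsilon/(2\gamma)$ and summing gives \eqref{eq:sum}.

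Finally, let $\sigma:=2\gamma+\epsilon-\gamma/q+\epsilon'$, and note that $\sigma>\epsilon'$ because $q>1$. In the sum in \eqref{eq:tail} we therefore have $|E_j|^{-\sigma}\leq\mu^{-\epsilon'/\gamma}(cI)^{-\sigma/\gamma}$, and \eqref{eq:tail} follows from \eqref{eq:sum}.
\end{proof}


\appendix

\section{The bounds with exponent $\gamma+d/2$}\label{sec:third}

The following is \cite[Thm.~1.3]{Fr3}. It is not used above. The argument is that of \cite{Fr3}, with the step due to Hansmann \cite{Ha} written out.

\begin{theorem}
Let $\gamma\geq1/2$ if $d=1$ and $\gamma>0$ if $d\geq2$. There is a $c=c_{\gamma,d}>0$ such that for all $\epsilon'>0$ and $\mu\geq1$,
$$
\sum_{|E_j|^\gamma\leq cI}\delta(E_j)^q\leq C\,I^{q/\gamma} \,,
\qquad
\sum_{|E_j|^\gamma\geq\mu cI}\frac{\delta(E_j)^q}{|E_j|^{d/2+\epsilon'}}\leq C_{\gamma,d,\epsilon'}\,\mu^{-\epsilon'/\gamma}I^{1-\epsilon'/\gamma} \,.
$$
\end{theorem}

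\begin{proof}
Let $G:=(-\Delta+a)^{-1/2}$ and $K:=GVG$, where $a>0$. The Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si} states that $\|f(x)g(-i\nabla)\|_p\leq(2\pi)^{-d/p}\|f\|_{L^p}\|g\|_{L^p}$ for $2\leq p<\infty$. It gives $\|K\|_q^q\leq\|WG\|_{2q}^{2q}\leq Ca^{-\gamma}I$. Choose $c$ so that $\|K\|\leq1/2$ whenever $a^\gamma\geq cI$. For such $a$ we have $(H+a)^{-1}=G(1+K)^{-1}G$, so $T:=(H+a)^{-1}-G^2$ satisfies $\|T\|_q\leq2a^{-1}\|K\|_q$.

Take finitely many $E_j$ with $|E_j|\leq a$. Triangularizing $H$ on a corresponding invariant subspace, we find $L^2$-orthonormal $u_j$ with $(u_j,(H+a)^{-1}u_j)=(E_j+a)^{-1}$. Write $(u_j,G^2u_j)=(\lambda_j+a)^{-1}$ with $\lambda_j\geq0$. Since $\delta(E_j)\leq\min\{|E_j-\lambda_j|,a\}$,
$$
|(u_j,Tu_j)|=\frac{|E_j-\lambda_j|}{|E_j+a|\,(\lambda_j+a)}\geq\frac{|E_j-\lambda_j|}{2a\,(|E_j-\lambda_j|+2a)}\geq\frac{\delta(E_j)}{6a^2} \,.
$$
From $\sum_j|(u_j,Tu_j)|^q\leq\|T\|_q^q$ we now obtain
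$$
\sum_{|E_j|\leq a}\delta(E_j)^q\leq C\,a^{d/2}I\qquad\text{if}\ a^\gamma\geq cI \,.
$$
The first assertion is the case $a^\gamma=cI$. For the second, apply this bound to the eigenvalues with $a/2\leq|E_j|\leq a$ and sum over $a=2^n(\mu cI)^{1/\gamma}$, $n\geq1$.
\end{proof}


\end{document}
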